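\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\EQ}{\mathsf{EQ}}
\newcommand{\NEQ}{\mathsf{NEQ}}
\newcommand{\IMP}{\mathsf{IMP}}
\newcommand{\OR}{\mathsf{OR}}
\newcommand{\NAND}{\mathsf{NAND}}
\newcommand{\NAE}{\mathsf{NAE}}
\newcommand{\Inv}{\mathsf{Inv}}
\newcommand{\Dom}{\mathsf{Dom}}
\newcommand{\Cl}{\mathsf{Cl}}
\newcommand{\mex}{\exists_{\max}}
\newcommand{\per}{D^{\mathrm{per}}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}

\title{Counting quantifiers and Boolean max-co-clones revisited}
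\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bulatov and Hedayaty stated two structural theorems about quantifiers that count
extensions of tuples: a Galois correspondence for the quantifiers `there are at
least $k$', and a classification of the Boolean max-co-clones. We show that the
first is false as stated, by a counterexample on six elements. It becomes true
for every finite domain and every set of counting quantifiers, with a short
proof, when functions of finite arity are replaced by functions of periodic
sequences. We then prove the second theorem in full by a short self-contained
argument that does not use Post's lattice. The main step is an analysis of one
ternary relation.
\end{abstract}

\section{Introduction}

The complexity of a Constraint Satisfaction Problem (CSP) often depends only on
which relations can be defined from the allowed constraints. The right notion of
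definability varies with the problem. For the decision problem \cite{JCG} and
for exact counting \cite{BD} it is given by conjunction and existential
quantification. The closed sets are then the co-clones, which are described by
their polymorphisms \cite{BKKR,Geiger} and, on $\{0,1\}$, are listed by Post's
theorem \cite{Post}. For the quantified CSP one adds the universal quantifier and
keeps only the surjective polymorphisms \cite{BBCJK}.

With approximate counting in mind, Bulatov and Hedayaty \cite{BH} studied two
further constructions. The counting quantifier $\exists_k$ selects the tuples
with at least $k$ extensions; see also \cite{MMS}. Max-implementation selects the
tuples with the largest number of extensions, and the sets closed under it are
called max-co-clones. Theorem~12 of \cite{BH}, which gives that paper its title,
asserts that definability with counting quantifiers is captured by subset
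surjective partial polymorphisms. Theorem~15, whose proof occupies much of the
paper, describes all max-co-clones on $\{0,1\}$; see also \cite{Bul}. Our
numbering and comparisons refer to the arXiv text of \cite{BH}.

In the first part of this paper we show that Theorem~12 of \cite{BH} cannot be
proved as stated: it already fails for $\exists_2$. We prove a corrected version,
in which the arguments of a function form a periodic sequence. Such functions
were introduced by Chen and M\"uller \cite{CM} to describe definability with
$\exists$ and $\forall$ over $\aleph_0$-categorical structures.

In the second part we prove Theorem~15 of \cite{BH} at full strength, including
the generating sets. The original proof consists of sixteen lemmas and two
propositions, several of them long case analyses. It relies on Post's lattice,
the plain bases of \cite{CKZ}, implementation lemmas from \cite{CKS}, and the
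Four Functions Theorem \cite{AD}. Our proof quotes none of these results. Two
observations account for most of the saving. First, a single lemma about a
ternary relation separates the affine max-co-clones from those made of clauses.
Second, the substitution $x\mapsto x\oplus t$ commutes with max-implementation,
so the self-complement case follows formally from the case with a constant. Some
easy steps are taken over from \cite{BH}; they are credited and proved where they
appear.

\section{Preliminaries}

Throughout, $D$ is a finite nonempty set, $\mathbb N=\{1,2,\ldots\}$, and
relations on $D$ have positive arity. We identify a relation with its predicate,
and write $\ba[i]$ for the $i$th entry of a tuple or sequence $\ba$.
\emph{Manipulation with variables} means permuting variables, identifying them,
or adding dummy ones. For a set $\Gamma$ of relations, $\ang\Gamma$ is the closure
of $\Gamma$ and the equality relation under manipulation with variables and
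conjunction. As usual, the empty relations are counted as members of every closed
set.

An \emph{extension} of $\ba$ in $R(\bx,\by)$ is a tuple $\bb$ with
$(\ba,\bb)\in R$. The relation $\exists_k y\,R(\bx,y)$ consists of the tuples with
at least $k$ extensions. For $K\subseteq\mathbb N$ we denote by $\ang\Gamma_K$ the
closure of $\Gamma$ under the operations above and all $\exists_k$, $k\in K$. A
\emph{co-clone} is a set with $\Gamma=\ang\Gamma_{\{1\}}$.

The relation $\mex\by\,R(\bx,\by)$, where $\by$ may comprise several variables,
consists of the tuples whose number of extensions is the largest. A
\emph{max-co-clone} is a set $C=\ang C$ closed under $\mex$. If $R$ is empty then
$\mex\by\,R$ is a full relation, so closure need only be checked for nonempty $R$.

A partial function $f\colon D^n\to D$ \emph{preserves} $R$ if its componentwise
value on $n$ tuples from $R$ belongs to $R$ whenever it is defined. The set of
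relations preserved by all members of a set $F$ of functions is $\Inv(F)$. It is
a co-clone if these functions are total.

\section{Galois correspondence}

Following \cite{BH}, a partial function $f\colon D^n\to D$ is \emph{$k$-subset
surjective} if it takes at least $k$ values on every product
$A_1\times\cdots\times A_n$ of $k$-element subsets of $D$. Let $F_K(\Gamma)$ be
the set of partial functions that preserve all relations of $\Gamma$ and are
$k$-subset surjective for all $k\in K$. Theorem~12 of \cite{BH} is the assertion
that $\Inv(F_K(\Gamma))=\ang\Gamma_K$ for all $\Gamma$ and $K$.

\begin{prop}\label{pro:counter}
There is a set $\Gamma$ of relations on a six-element set such that, for both
$K=\{2\}$ and $K=\{1,2\}$, the set $\Inv(F_K(\Gamma))$ contains all relations,
while $\ang\Gamma_K$ does not.
\end{prop}

\begin{proof}
Let $D=\{1,\ldots,6\}$ and $J=\{5,6\}$. For $n\ge1$ put
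\[
f_n(x_1,\ldots,x_n)=
\begin{cases}
x_1 & \text{if } x_1\in J,\\
3 & \text{if } x_1\notin J \text{ and } |\{x_1,\ldots,x_n\}\setminus J| \text{ is odd},\\
4 & \text{if } x_1\notin J \text{ and } |\{x_1,\ldots,x_n\}\setminus J| \text{ is even}.
\end{cases}
\]
Let $\Gamma=\Inv(\{f_1,f_2,\ldots\})$. This is a co-clone, and it does not contain
the unary relation $\{1\}$, since $f_1(1)=3$.

We first show that $\Gamma$ is closed under $\exists_2$, so that
$\ang\Gamma_K=\Gamma$. Let $R\in\Gamma$, and for $i=1,\ldots,n$ let $A_i$ be a set
of two extensions of a tuple $\ba_i$ in $R(\bx,y)$. Put
\[
\ba=f_n(\ba_1,\ldots,\ba_n)=f_{2n}(\ba_1,\ldots,\ba_n,\ba_1,\ldots,\ba_n).
\]
Every value of $f_{2n}$ on $(A_1\times\cdots\times A_n)^2$ is an extension of
$\ba$, so it suffices to find two such values. If $A_1$ meets $J$, changing the
first argument changes the value. Otherwise take a tuple that has the two
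elements of $A_i$ in positions $i$ and $n+i$, for every $i$. Fix $s\in A_1$, and
replace each occurrence of $s$ by the other element of the corresponding $A_i$.
The set of entries loses exactly $s$, and the first entry stays outside $J$. Hence
the value changes.

Now let $g\in F_K(\Gamma)$ be $n$-ary. Consider the terms in $x_1,\ldots,x_n$
built from $f_1,f_2,\ldots$. Their tables of values on $\Dom(g)$ form a relation in
$\Gamma$. Applying $g$ to the tables of the $n$ variables yields the table of $g$,
so $g$ agrees on its domain with a term $t$. Say the leftmost variable of $t$ is
$x_1$, and let $B=\{1,2\}\times J^{n-1}$.

A term whose leftmost variable is not $x_1$ maps $B$ into $J$. We claim that a
term $f_m(t_1,\ldots,t_m)$ with leftmost variable $x_1$ is constant on $B$, with
value $3$ or $4$. Indeed, by induction each $t_j$ either maps $B$ into $J$, or is
$x_1$, or is constantly $3$ or $4$ on $B$, and $t_1$ is of one of the last two
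kinds. So the number of distinct arguments outside $J$ is the same at all points
of $B$, which proves the claim. Since $g$ takes two values on $B$, the term $t$
must be a variable. Thus $g$ is a restriction of a projection and preserves every
relation.
\end{proof}

The gap in \cite{BH} is in the last paragraph of the proof. The function
constructed there may have many arguments corresponding to the same tuple of the
given relation. Surjectivity is obtained only for products in which all these
arguments receive the same subset. Treating the other products would require yet
more arguments, and the remedy is to let this process continue indefinitely.

Let $\per$ be the set of periodic sequences $\mathbb N\to D$. For a list
$X=(\bx_1,\ldots,\bx_m)$ of such sequences write
$X[i]=(\bx_1[i],\ldots,\bx_m[i])$. A partial function $f\colon\per\to D$
\emph{preserves} an $m$-ary relation $R$ if $(f(\bx_1),\ldots,f(\bx_m))\in R$
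whenever the $\bx_j$ lie in $\Dom(f)$ and $X[i]\in R$ for all $i$. A
\emph{$k$-box} is a set
\[
B=\{\by\in\per\mid \by[i]\in A_i\text{ for all }i\},
\]
where $(A_i)$ is a periodic sequence of $k$-element subsets of $D$. Call $f$
\emph{$k$-subset surjective} if it takes at least $k$ values on every $k$-box. For
$k=1$ this means that $f$ is total. Let $F^{\mathrm{per}}_K(\Gamma)$ be the set of
partial functions $\per\to D$ that preserve all relations of $\Gamma$ and are
$k$-subset surjective for all $k\in K$.

\begin{theorem}\label{the:galois}
For every set $\Gamma$ of relations on $D$ and every $K\subseteq\mathbb N$,
\[
\Inv(F^{\mathrm{per}}_K(\Gamma))=\ang\Gamma_K .
\]
\end{theorem}

\begin{proof}
Let $f\in F^{\mathrm{per}}_K(\Gamma)$. The relations preserved by $f$ include
equality and are closed under manipulation with variables and conjunction. For
$\exists_k$, $k\in K$, we argue as in \cite[Lemma~11]{BH}. Let $f$ preserve $R$,
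and let $X$ be a list from $\Dom(f)$ with $X[i]\in\exists_k y\,R$ for all $i$.
Choose a set $A_i$ of $k$ extensions of $X[i]$, depending only on the tuple
$X[i]$. These sets define a $k$-box, and each value of $f$ on it is an extension
of $f(X)$. So $f(X)\in\exists_k y\,R$. This proves the inclusion $\supseteq$.

For the converse let $\Delta=\ang\Gamma_K$. For a list $X$ of length $m$, let
$\Cl(X)\in\Delta$ be the intersection of the $m$-ary relations of $\Delta$ that
contain every $X[i]$. Call an assignment $X\mapsto\bd$ \emph{good} if
$\bd\in\Cl(X)$. Since $\Delta$ contains equality and is closed under manipulation
with variables, a good assignment is a well-defined partial function that
preserves all relations of $\Delta$.

Let $R\notin\Delta$. Choose $X$ so that the tuples $X[i]$ run periodically through
$R$. Then $\Cl(X)$ properly contains $R$, and any $\bd\in\Cl(X)\setminus R$ gives a
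good assignment that does not preserve $R$. We extend it to a member of
$F^{\mathrm{per}}_K(\Gamma)$.

Let $X\mapsto\bd$ be any good assignment, and let $B$ be a $k$-box, $k\in K$, given
by $(A_i)$. Choose $\by\in B$ so that every tuple $(X[i],c)$ with $c\in A_i$ occurs
among the tuples $(X[j],\by[j])$. For this, take a common period $p$ of $X$ and
$(A_i)$, and let $\by[i],\by[i+p],\by[i+2p],\ldots$ cycle through $A_i$ for each
$i\le p$. The relation $\exists_k y\,\Cl(X,\by)$ belongs to $\Delta$ and contains
every $X[i]$, so it contains $\bd$. Hence $(X,\by)\mapsto(\bd,e)$ is good for at
least $k$ values $e$. If our assignment takes fewer than $k$ values on $B$, choose
$e$ different from all of them. After at most $k$ such steps we have a good
assignment that takes at least $k$ values on $B$.

There are only countably many boxes. Treat them in turn and take the union of the
resulting assignments. The union is $k$-subset surjective for every $k\in K$. It
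preserves the relations of $\Gamma$, as each instance of preservation involves
finitely many sequences, and it does not preserve $R$.
\end{proof}

\section{The lattice of Boolean max-co-clones}

From now on $D=\{0,1\}$. Boolean operations and the order $\le$ apply to tuples
componentwise, and $\one$ is the all-one tuple. We use the relations
\[
\IMP=\neg x\vee y,\qquad \OR^k=x_1\vee\cdots\vee x_k,\qquad
\NAND^k=\neg x_1\vee\cdots\vee\neg x_k,
\]
omitting the superscript when $k=2$, and
$\NAE=\{0,1\}^3\setminus\{000,111\}$, which is $\mathsf{Compl}_{3,0}$ in
\cite{BH}. Let $E_{k,c}$ be the relation $x_1\oplus\cdots\oplus x_k=c$. Its special
cases are the \emph{constants} $\delta_c=E_{1,c}$, and $\EQ=E_{2,0}$ and
$\NEQ=E_{2,1}$. A relation is \emph{affine} if it is a conjunction of such
equations, and \emph{self-complement} if it is closed under $\neg$. Exchanging $0$
and $1$ takes a max-co-clone to its \emph{dual} max-co-clone.

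Table~\ref{tab} defines the classes that occur, under their usual names. We also
write $IS^\infty_\alpha$ for $IS_\alpha$, and call $IS^k_\alpha$, for
$2\le k\le\infty$ and $\alpha\in\{0,02,1,12\}$, the \emph{$IS$-classes}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Class & Definition & Upper covers\\
\hline
$IBF$ & $\ang{\EQ}$ & $IR_0,\ IR_1,\ ID,\ IL$\\
$IR_0$ & $\ang{\delta_0}$ & $IR_2,\ IL_0,\ IS^2_1$\\
$IR_1$ & $\ang{\delta_1}$ & $IR_2,\ IL_1,\ IS^2_0$\\
$IR_2$ & $\ang{\delta_0,\delta_1}$ & $ID_1,\ IM_2,\ IS^2_{02},\ IS^2_{12}$\\
$ID$ & $\ang{\NEQ}$ & $ID_1,\ IL_3$\\
$ID_1$ & $\ang{\NEQ,\delta_0,\delta_1}$ & $IL_2$\\
$IL$ & $\ang{E_{\ell,0}\mid \ell\text{ even}}$ & $IL_0,\ IL_1,\ IL_3$\\
$IL_0$ & $\ang{E_{\ell,0}\mid \ell\ge1}$ & $IL_2$\\
$IL_1$ & $\ang{E_{\ell,c}\mid \ell\equiv c\pmod 2}$ & $IL_2$\\
$IL_3$ & $\ang{E_{\ell,c}\mid \ell\text{ even},\ c\in\{0,1\}}$ & $IL_2,\ IN_2$\\
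$IL_2$ & $\ang{E_{\ell,c}\mid \ell\ge1,\ c\in\{0,1\}}$ & $II_2$\\
\hline
$IS^k_0$ & $\ang{\OR^k}$ & $IS^{k+1}_0,\ IS^k_{02}$\\
$IS^k_{02}$ & $\ang{\OR^k,\delta_0}$ & $IS^{k+1}_{02}$\\
$IS^k_1$ & $\ang{\NAND^k}$ & $IS^{k+1}_1,\ IS^k_{12}$\\
$IS^k_{12}$ & $\ang{\NAND^k,\delta_1}$ & $IS^{k+1}_{12}$\\
$IS_0$ & $\ang{\OR^2,\OR^3,\ldots}$ & $IS_{02}$\\
$IS_{02}$ & $\ang{\delta_0,\OR^2,\OR^3,\ldots}$ & $II_2$\\
$IS_1$ & $\ang{\NAND^2,\NAND^3,\ldots}$ & $IS_{12}$\\
$IS_{12}$ & $\ang{\delta_1,\NAND^2,\NAND^3,\ldots}$ & $II_2$\\
\hline
$IM_2$ & $\ang{\IMP,\delta_0,\delta_1}$ & $II_2$\\
$IN_2$ & all self-complement relations & $II_2$\\
$II_2$ & all relations & \\
\hline
\end{tabular}
\caption{The Boolean max-co-clones, with $k=2,3,\ldots$. The order is generated by
the covers and the inclusions $IS^k_\alpha\subset IS_\alpha$.}
\label{tab}
\end{table}

\begin{theorem}[{\cite[Theorem~15]{BH}}]\label{the:lattice}
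The Boolean max-co-clones are exactly the classes in Table~\ref{tab}, ordered as
shown there. As max-co-clones, $IM_2$, $IN_2$ and $II_2$ are generated by
$\{\IMP\}$, $\{\NAE\}$ and $\{\IMP,\OR\}$, respectively. Each of the others is
generated by the relations in its definition.
\end{theorem}

Section~\ref{sec:impl} supplies the implementations we need, of which
Lemma~\ref{lem:ternary} is the main one. Section~\ref{sec:affine} lists the affine
max-co-clones. In Section~\ref{sec:monotone} we find all max-co-clones that contain
a constant, and in Section~\ref{sec:self} we reduce the remaining ones to these.

\subsection{Some implementations}\label{sec:impl}

Let $C$ be a max-co-clone. If no tuple has more than one extension in a nonempty
relation, then $\mex$ acts on it as $\exists$. Consequently, we may substitute $c$
for a variable of a relation in $C$ if $\delta_c\in C$, and negate a variable if
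$\NEQ\in C$. Note also that
\begin{equation}\label{eq:constants}
\delta_0(x)=\NAND(x,x)=\mex y\,\IMP(x,y),\qquad
\delta_1(y)=\OR(y,y)=\mex x\,\IMP(x,y).
\end{equation}

For $\ba,\bb\in R$, let $R_{\ba,\bb}(x,y,z,w)$ be obtained from $R$ by writing
$x,y,z,w$ in the positions $i$ where $(\ba[i],\bb[i])$ equals
$(0,0),(0,1),(1,0),(1,1)$, respectively. Unused variables are dummy. A tuple in the
second row below lies in $R_{\ba,\bb}$ exactly when the tuple above it lies in $R$:
\[
\begin{array}{c|c|c|c|c|c|c}
\ba&\bb&\one&\ba\wedge\bb&\ba\vee\bb&\ba\vee\neg\bb&\ba\oplus\bb\oplus\one\\
\hline
0011&0101&1111&0001&0111&1011&1001
\end{array}
\]

The next two lemmas follow \cite[Lemmas~17 and~19]{BH}. The gadget in the first
one goes back to \cite{BDGJM}.

\begin{lemma}\label{lem:two}
If $C$ contains two of $\NEQ,\IMP,\OR,\NAND$, then $C=II_2$.
\end{lemma}

\begin{proof}
We have $\NEQ=\OR\wedge\NAND$ and
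\[
\NEQ(x,y)=\mex(z,t)\bigl(\OR(x,y)\wedge\IMP(x,z)\wedge\IMP(y,t)\bigr),
\]
and dually for $\NAND$ and $\IMP$. So $\NEQ\in C$, and by negating variables we get
all four relations. Given a nonempty relation $R$, take a new variable $z_\ba$ for
each $\ba\in R$. Impose $\IMP(z_\ba,x_i)$ if $\ba[i]=1$, and $\NAND(z_\ba,x_i)$ if
$\ba[i]=0$. The tuples of $R$ now have two extensions and all other tuples have
one, so $R\in C$.
\end{proof}

\begin{lemma}\label{lem:constant}
Either $C\subseteq IN_2$ or $C$ contains a constant.
\end{lemma}

\begin{proof}
Let $R\in C$, $\ba\in R$ and $\neg\ba\notin R$. Writing $x$ at the zeros of $\ba$
and $y$ at its ones gives a relation $Q(x,y)$ that contains $01$ but not $10$. If
$Q=\{01,11\}$ then $\mex x\,Q=\delta_1$. Otherwise $\mex y\,Q=\delta_0$.
\end{proof}

The ternary relation in the next proof also underlies the treatment of non-affine
relations in \cite[Claim~5.31]{CKS}. With $\mex$ available, it identifies the
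clause classes as well.

\begin{lemma}\label{lem:ternary}
Suppose $C\ne II_2$, $\delta_1\in C$ and $\IMP\notin C$. Let $R\in C$ contain
$\one$, and let $\ba,\bb\in R$.
\begin{enumerate}
\item[(1)] If $\OR\in C$, then $\ba\vee\bb\in R$ and $\ba\vee\neg\bb\in R$.
\item[(2)] If $\OR\notin C$, then $\ba\oplus\bb\oplus\one\in R$. Hence $R$ is
affine.
\end{enumerate}
\end{lemma}

\begin{proof}
The relation $T(x,y,z)=R_{\ba,\bb}(x,y,z,1)$ belongs to $C$ and contains
\[
T_0=\{001,010,111\}.
\]
We need $011,101\in T$ in (1), and $100\in T$ in (2). Since $\IMP\notin C$, every
binary relation in $C$ that contains $00$ and $11$ is symmetric. Applied to
$T(x,y,1)$ and $T(x,1,z)$, this shows that $T$ contains all or none of
$011,101,110$.

Suppose it contains all of them. Then (1) holds. So does (2), since $T(1,y,z)$ is
$\OR$ unless $100\in T$.

Suppose it contains none. Then $000\notin T$, as otherwise $T(x,x,z)=\IMP$. So $T$
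is $T_0$ or $T_0\cup\{100\}$. But $T_0\notin C$ by Lemma~\ref{lem:two}, because
\[
\mex x\,T_0=\OR,\qquad \mex(y,z)\,T_0=\delta_0,\qquad T_0(0,y,z)=\NEQ .
\]
Therefore $100\in T$. Moreover $\OR\notin C$, since $T\wedge\OR(y,z)=T_0$. So both
assertions hold in this case too.

Finally, the closure property in (2) says that $\{\ba\oplus\one\mid\ba\in R\}$ is
a linear subspace.
\end{proof}

\subsection{Affine relations}\label{sec:affine}

As observed in \cite[Lemmas~20 and~21]{BH}, the affine max-co-clones are just the
affine co-clones. Their list is classical \cite{Post}, and we include the linear
algebra that produces it.

\begin{lemma}\label{lem:affine}
The max-co-clones contained in $IL_2$ are the first eleven classes of
Table~\ref{tab}.
\end{lemma}

\begin{proof}
In a nonempty affine relation, the nonempty sets of extensions are cosets of one
subspace, so $\mex$ acts as $\exists$. Eliminating a variable from a linear system
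only requires adding pairs of equations that contain it. Such a sum is a trivial
equation $0=c$ or again an equation of a kind allowed in the class. Hence the
eleven classes are closed.

Conversely, let $C\subseteq IL_2$ be a max-co-clone. A nonempty $R\in C$ is the
conjunction of the equations valid in $R$ whose sets of variables are minimal
nonempty. Each of these defines the projection of $R$ onto its variables. Thus
$C=\ang{E_{k,c}\mid E_{k,c}\in C}$. If only $k\le2$ occurs, $C$ is one of the first
six classes, since $\NEQ$ and one constant give the other constant.

Suppose $E_{k,c}\in C$ for some $k\ge3$. Joining $E_{\ell,d}$ and $E_{\ell',d'}$
along one quantified variable gives $E_{\ell+\ell'-2,\,d\oplus d'}$. Identifying
two variables of an equation shortens it by two. So $C$ contains $E_{2k-2,0}$ and
hence $E_{4,0}$, and joining with $E_{4,0}$ lengthens any equation by two. Whether
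$E_{\ell,d}\in C$ therefore depends only on $(\ell\bmod2,d)$, and the pairs that
occur form a subgroup of $\mathbb Z_2^2$. The five subgroups give
$IL,IL_0,IL_1,IL_3,IL_2$.
\end{proof}

\subsection{Monotone relations}\label{sec:monotone}

We first check that $IM_2$ and the $IS$-classes are closed. For $IM_2$ we use
log-supermodularity, as in \cite{BDGJM,BH}. The computation below is the
one-variable step in the proof of the Four Functions Theorem \cite{AD}.

\begin{lemma}\label{lem:IM}
$IM_2$ is the set of relations closed under $\wedge$ and $\vee$, and it is a
max-co-clone.
\end{lemma}

\begin{proof}
Members of $IM_2$ are closed under both operations. Conversely, let $R\ne\emptyset$
be closed under them, and let $\ba$ satisfy all constraints
$\delta_0,\delta_1,\IMP$ valid in $R$. Then the least tuple $\bm_0$ of $R$ is below
$\ba$. Also, whenever $\ba[i]=1$ there is a least $\bm_i\in R$ with $\bm_i[i]=1$,
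and $\bm_i\le\ba$. So $\ba$ is the join of these tuples and belongs to $R$. Thus
$R\in IM_2$.

The indicator function $f$ of a relation in $IM_2$ satisfies
\begin{equation}\label{eq:lsm}
f(\ba)f(\bb)\le f(\ba\wedge\bb)f(\ba\vee\bb)\qquad\text{for all }\ba,\bb.
\end{equation}
For nonnegative $f$, this property survives summation over a variable. Indeed, for
$i=0,1$ let $p_i,q_i,r_i,s_i$ be the values of $f$ at
$(\ba,i),(\bb,i),(\ba\wedge\bb,i),(\ba\vee\bb,i)$, so that $p_iq_i\le r_is_i$. Put
$u=p_0q_1$, $v=p_1q_0$ and $w=r_0s_1$. Then $u,v\le w$ and $uv\le wr_1s_0$. From
$(w-u)(w-v)\ge0$ we obtain $u+v\le w+r_1s_0$ if $w>0$, and this is trivial if
$w=0$. Adding the inequalities $p_iq_i\le r_is_i$ gives
$(p_0+p_1)(q_0+q_1)\le(r_0+r_1)(s_0+s_1)$, as required.

Hence the number of extensions satisfies (\ref{eq:lsm}). If it attains its positive
maximum at $\ba$ and $\bb$, it must attain it at $\ba\wedge\bb$ and $\ba\vee\bb$.
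\end{proof}

\begin{lemma}\label{lem:IS}
Every $IS$-class is a max-co-clone.
\end{lemma}

\begin{proof}
By duality it suffices to consider a nonempty $R(\bx,\by)$ in $IS^k_0$ or
$IS^k_{02}$. Fix a conjunction defining it. A variable of $\by$ that is equated to
another variable can be replaced by that variable. After this, a variable of $\by$
constrained by $\delta_0$ can be replaced by $0$. Neither step changes the numbers
of extensions. So we may assume $R=\Phi(\bx)\wedge\Psi(\bx,\by)$, where $\Phi$
consists of equalities and, for $IS^k_{02}$, constraints $\delta_0$, and $\Psi$
consists of positive clauses of length at most $k$.

Let $\be$ be the largest tuple satisfying $\Phi$. An extension of any tuple is also
an extension of $\be$. So a tuple has the largest number of extensions exactly when
it has all the extensions of $\be$, that is,
\[
\mex\by\,R=\Phi(\bx)\wedge\bigwedge_{\bb:\ (\be,\bb)\in R}\Psi(\bx,\bb).
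\]
Substituting $\bb$ only deletes or shortens clauses, so this relation lies in the
same class as $R$.
\end{proof}

\begin{prop}\label{pro:constant}
A max-co-clone $C$ that contains a constant is contained in $IL_2$, or is an
$IS$-class, or equals $IM_2$ or $II_2$.
\end{prop}

\begin{proof}
Assume $C\ne II_2$. By Lemma~\ref{lem:two}, $C$ contains at most one of
$\NEQ,\IMP,\OR,\NAND$.

Suppose $\IMP\in C$. Then $IM_2\subseteq C$ by (\ref{eq:constants}). For
$\ba,\bb\in R\in C$, the relation $R_{\ba,\bb}(0,y,z,1)$ contains $01$ and $10$ and
is none of $\NEQ,\OR,\NAND$. So it is full, that is,
$\ba\wedge\bb,\ba\vee\bb\in R$. Thus $C=IM_2$ by Lemma~\ref{lem:IM}.

From now on let $\IMP\notin C$. We may assume $\delta_1\in C$ and $\NAND\notin C$.
Indeed, if either condition fails then $\delta_0\in C$ and $\OR\notin C$ by
(\ref{eq:constants}), and we pass to the dual. So Lemma~\ref{lem:ternary} applies
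to $C$.

If $\NEQ\in C$ then $\OR\notin C$. By negating variables, any nonempty relation of
$C$ can be made to contain $\one$. So $C\subseteq IL_2$ by
Lemma~\ref{lem:ternary}(2).

Let $\NEQ\notin C$. Suppose a nonempty $R\in C$ does not contain $\one$, and let
$\ba$ be a maximal tuple of $R$. Writing $x$ at the zeros of $\ba$ and $1$ at its
ones gives $\delta_0\in C$. For $\bb\in R$, the relation $R_{\ba,\bb}(0,y,z,1)$ is
neither $\NEQ$ nor $\NAND$, so $\ba\vee\bb\in R$ and hence $\bb\le\ba$. Thus the
variables at the zeros of $\ba$ vanish throughout $R$. Substituting $0$ for them,
and keeping them as dummy variables, expresses $R$ as a conjunction of constraints
$\delta_0$ and a relation of $C$ that contains $\one$. It is therefore enough to
describe the relations of $C$ that contain $\one$. If $\OR\notin C$ they are affine
by Lemma~\ref{lem:ternary}(2), and $C\subseteq IL_2$.

Finally, let $\OR\in C$ and $k=\sup\{\ell\mid\OR^\ell\in C\}$, so that
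$IS^k_0\subseteq C$. We show that every $R\in C$ containing $\one$ lies in
$IS^k_0$. It will follow that $C=IS^k_{02}$ if $\delta_0\in C$, and $C=IS^k_0$
otherwise.

After identifying variables we may assume that no two coordinates are equal
throughout $R$. Fix $\ba\in R$ and let $U=\{\bu\mid\ba\vee\bu\in R\}$. By
Lemma~\ref{lem:ternary}(1), $U$ contains $R$ and is closed under $\vee$ and $\neg$,
because
\[
\ba\vee(\bu\vee\bv)=(\ba\vee\bu)\vee(\ba\vee\bv),\qquad
\ba\vee\neg\bu=\ba\vee\neg(\ba\vee\bu).
\]
So $U$ is a Boolean algebra of tuples that separates the coordinates, and hence it
contains all tuples. This shows that $R$ is upward closed. Consequently $R$ is the
conjunction of the clauses $\bigvee_{i:\,\bc[i]=0}x_i$ over the maximal tuples
$\bc\notin R$. By the maximality of $\bc$, substituting $1$ in $R$ at the ones of
$\bc$ gives exactly the corresponding clause. So this clause belongs to $C$ and has
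length at most $k$.
\end{proof}

\subsection{Self-complement max-co-clones}\label{sec:self}

In a self-complement language one extra variable can stand in for a constant. This
device is familiar from reductions between counting problems, see \cite{DGJ}. Here
we apply it to a whole max-co-clone.

\begin{prop}\label{pro:self}
$IN_2$ is a max-co-clone. Every max-co-clone $C\subseteq IN_2$ equals $IN_2$ or is
contained in $IL_2$.
\end{prop}

\begin{proof}
In a self-complement relation $\ba$ and $\neg\ba$ have equally many extensions,
which gives the first assertion. For any relation $S$ put
\[
S^*(t,x_1,\ldots,x_n)=S(x_1\oplus t,\ldots,x_n\oplus t),
\]
and let $C'=\{S\mid S^*\in C\}$. The map $S\mapsto S^*$ commutes with manipulation
with the variables $x_i$, and with conjunction when $t$ is shared. It also commutes
with $\mex$, since $(t,\ba)$ has as many extensions in $S^*$ as
$\ba\oplus(t,\ldots,t)$ has in $S$. Both $\EQ^*$ and $\delta_0^*$ are equalities
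between two variables. Hence $C'$ is a max-co-clone containing $\delta_0$.

If $S$ is self-complement, then $S^*$ is $S$ with a dummy variable. Therefore
$C=C'\cap IN_2$. Now apply Proposition~\ref{pro:constant} to $C'$. If $C'=II_2$ then
$C=IN_2$, and if $C'\subseteq IL_2$ then $C\subseteq IL_2$. Otherwise every relation
of $C'$ is closed under $\vee$ or $\wedge$. A self-complement relation with this
property is closed under all Boolean operations, in particular under $\oplus$, and
so is affine.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:lattice}]
The classes in the table are max-co-clones by Lemmas~\ref{lem:affine}--\ref{lem:IS}
and Proposition~\ref{pro:self}. There are no others, by Lemmas~\ref{lem:constant}
and~\ref{lem:affine} and Propositions~\ref{pro:constant} and~\ref{pro:self}.

A max-co-clone of the form $\ang B$ is generated by $B$. By (\ref{eq:constants}),
$\IMP$ alone generates $IM_2$, and by Lemma~\ref{lem:two}, $\{\IMP,\OR\}$ generates
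$II_2$. The relation $\NAE$ is self-complement and has six tuples, so it is not
affine. It generates $IN_2$ by Proposition~\ref{pro:self}.

One class is contained in another exactly when its generators are. A nonempty
relation lies in $\ang B$ exactly when it is the conjunction of the equalities and
$B$-constraints valid in it. Applying this test to the generators, or the definition
in the case of $IN_2$, shows that the classes are distinct and gives the stated
order.
\end{proof}

\section{Conclusion}

The classification of Boolean max-co-clones in \cite{BH} is correct, and it can be
obtained without knowing the Boolean co-clones in advance. The Galois correspondence
for counting quantifiers needs the change made in Theorem~\ref{the:galois}.
Functions of finite arity do suffice for $K=\{1\}$ \cite{BKKR,Geiger} and for
$K=\{1,|D|\}$ \cite{BBCJK}, while Proposition~\ref{pro:counter} also refutes parts
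(a) and (b) of \cite[Corollary~14]{BH} for $k=2$. We have not decided part (c) of
that corollary, which asserts that finite arity suffices when all counting
quantifiers are allowed together.

\end{document}
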